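# Irrationality Changes the Selected Nash Equilibrium of a Large Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Cournot game in which $n$ risk averse players climb the gradient of their utility under noise of strength $D$. The game has a competitive Nash equilibrium and an efficient one. Marsili and Zhang predicted that the efficient one is globally stable when the risk aversion $r$ exceeds $9/4$, whatever the noise. For $n\to\infty$ and every $D>0$, we determine rigorously the size of the fluctuations, the exponents of both transition rates and the globally stable state. The threshold always exceeds $9/4$. It behaves as $9/4+0.551D$ for weak noise and as $0.902D^{1/3}$ for strong noise. At any $r$, enough irrationality selects the tragedy of the commons.

---

When a game has several Nash equilibria, rationality alone does not say which one will be played. A classical remedy is to let the players make mistakes and to ask where they spend most of their time [1]. The answer is usually sought for vanishing noise [2]. In an economy, however, mistakes remain finite while the number of players is large, and the two limits can select different states [3].

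Marsili and Zhang [4] addressed the second limit with a Langevin dynamics. They found that a competitive equilibrium has $n-1$ soft modes, whose variance grows with $n$. For a quadratic utility they assumed that these modes equilibrate at each value of the mean strategy, and obtained the selection threshold $r=9/4$. Their later work [5] develops a small noise free energy for more general games.

Rigorous results at fixed noise go back to the large deviation theory of Dawson and Gärtner [6]. For gradient systems, exponentially long exit times are proved in [7] and sharp exponents in [8]. Without a gradient structure, Ref. [9] proves exponentially long confinement near a stable mean field state, but does not identify the exponent. The game of [4] lies outside these theories. It is not a gradient system, and the spread of its strategies diverges with $n$.

Here we solve this game at the exponential scale, for all noise strengths. The soft modes turn out not to follow the mean. They remember their large variance during an escape, and this raises the barrier by an amount proportional to $n$. We use the known techniques of perturbed test functions [10] and Hamilton–Jacobi subsolutions [11]. The additional idea is to measure the spread of the strategies by an entropy power, for which Stam's inequality [12] gives a sharp closed bound.

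The model of [4] has strategies $x_i\in\mathbb R$, with mean $\bar x$, and

$$u_i=x_iV(1-rx_iV),\qquad V=1-\bar x,\qquad dx_i=\frac{\partial u_i}{\partial x_i}\,dt+\sqrt D\,d\beta_i. \tag{1}$$

The $\beta_i$ are independent Brownian motions and $r>2$. Put

$$g_0(V)=1-2rV(1-V),\qquad E(V)=\int_0^V v\,g_0(v)\,dv,$$

and let $V_+<V_r$ be the zeros $(1\mp\sqrt{1-2/r})/2$ of $g_0$. The competitive equilibrium $x_N=n/(n+1)$ has $V\simeq0$ and utility $O(1/n)$. The efficient one, $x_r=1-V_r$, gives everybody the maximal utility $1/(4r)$. The energy $E$ has minima at $0$ and $V_r$ and a maximum at $V_+$. The sign change of $E(V_r)$ at $r=9/4$ is the threshold of [4].

Let $z_i=(x_i-\bar x)/n$, and write $S,T,Q,P$ for the sums of $z_i^2,z_i^3,z_i^4,z_i^5$. Thus $nS$ is the variance among the players. Eq. (1) is equivalent to

$$dV=\Big[-V(g_0+2rS)+\frac{(1-V)g_0}{n}\Big]dt+\sqrt{D/n}\,d\beta_0, \tag{2}$$

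$$dz_i=[-\kappa z_i+2rV m_i]\,dt+\frac{\sqrt D}{n}\,d(\beta_i-\bar\beta). \tag{3}$$

Here $m_i=z_i^2-S/n$ and $\kappa=2rV^2+[1-4rV(1-V)]/n$, which is comparable to $V^2+1/n$. The noise $\beta_0=-\sqrt n\,\bar\beta$ is independent of the noise in (3). Below, $n$ is large, $c,C,K$ are positive constants independent of $n$, and $L$ is the generator. With $a=1+2rS$, and any smooth $\phi(z)$,

$$LS=-2\kappa S+4rVT+D(n-1)/n^2, \tag{4}$$

$$L(V\phi/a)=-V\phi+\frac{\phi}{a}(1-V)\Big(2rV^2+\frac{g_0}{n}\Big)+V\,L(\phi/a). \tag{5}$$

We first check that a stationary state exists. The function $\varphi=4rT/a$ obeys $|\varphi|\le2\sqrt S$, and its gradient and Hessian are bounded uniformly in $n$. Hence $|L\varphi|\le C(\kappa\sqrt S+|V|S+1/n)$. By (4) and (5),

$$L(S+V\varphi)\le-2\kappa S+CV^2(1+V^2+S)+C(1+\sqrt S)/n .$$

Outside a ball, $LV^2\le-cV^2(1+V^2+S)+C/n$. For large $A$, the function $\mathcal W=1+S+V\varphi+AV^2$ is therefore comparable to $1+S+V^2$ and satisfies

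$$L\mathcal W\le-\frac cn\mathcal W+C\,\mathbf 1_{\{\mathcal W\le K\}}. \tag{6}$$

So the process does not explode, it has a unique stationary law $\mu$, and $\mu(S)\le Cn$ [13].

Fix a small $\delta>0$, depending on $r$ and $D$. The force $-2rVS$ points towards zero. On $|V|\le2\delta$, for small $c$ and any $S$, we thus have $Le^{cnV^2}\le C-e^{cnV^2}$. Starting from $|V|\le\delta$, the maximal inequality then gives, with probability tending to one,

$$|V(t)|\le n^{-1/4}\quad\text{for } n\le t\le n^3. \tag{7}$$

If all players start at $x_N$, this holds from $t=0$.

Let us take this initial condition and study the fluctuations at times $t=n\sigma$, with $\sigma$ bounded. Itô's formula for $V^2$ shows that $\int V^2dt$ is bounded in probability. Stop the process if $S$ exceeds a large constant or $Q$ a small one. Eq. (5) with $\phi=P$, together with $|P|\le Q^{5/4}$, gives

$$L(Q+8rVP/a)\le-4\kappa Q+C\kappa Q^{5/4}+o(1/n)\le o(1/n).$$

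Since $Q+8rVP/a\ge Q/2$ and $Q(0)=0$, we get $\sup Q\to0$ in probability. Then $|T|\le\sqrt{SQ}$ and $m\cdot\nabla T=3(Q-S^2/n)$ tend to zero, so (5) with $\phi=T$ gives $\int VT\,dt\to0$. Itô's formula for $V^2/a$ and $V^2S/a$ allows us to replace $V^2$ by $D/(2na)$ in $\int V^2dt$ and $\int V^2S\,dt$. By (4) and Gronwall's lemma, $S(n\sigma)$ converges in probability to the solution of

$$\frac{ds}{d\sigma}=\frac{D}{1+2rs}-2s,\qquad s(0)=0. \tag{8}$$

This solution is bounded, so the stopping is immaterial.

For a single player put $\xi_i=\sqrt n z_i$, and stop also when $|\xi_i|$ is large. Eq. (5) with $\phi=\sqrt n\,m_i$ shows that the nonlinear force on $\xi_i$ integrates to $O(n^{-1/2})$. In the limit the $\xi_i$ are independent Ornstein–Uhlenbeck processes, with rate $1+rD/a$ and variance $s(\sigma)$. The variable $\sqrt nV$ relaxes on times of order one, during which $S$ and $\xi_i$ are frozen. This gives our first result.

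*For each $\sigma>0$, $\sqrt nV$ and any fixed number of the $x_i/\sqrt n$ converge to independent centred Gaussians, with variances $D/(2+4rs)$ and $s$ respectively. As $\sigma\to\infty$, both variances tend to*

$$S^*=\frac{\sqrt{1+4rD}-1}{4r}. \tag{9}$$

The value $D/2$ of [4] is thus correct only to first order in $D$. The mean utility per player, $V\bar x-rV^2(\bar x^2+nS)$, converges in law to $-rS^{*2}$ times a squared standard Gaussian. Any fixed noise produces a total loss proportional to $n$.

We now turn to selection. To escape from $x_N$, the players must get rid of their dispersion. They can do so slowly, while $V$ stays near zero, or rapidly, during an excursion of $V$.

The price of the slow route is defined as follows. For $0\le s\le S^*$, $a=1+2rs$ and $0\le q\le a^2/(4rD)$, let

$$\ell(q,s)=s+\frac{2rDs}{a+\sqrt{a^2-4rDq}}-\frac D2(1-q). \tag{10}$$

The square root is the familiar one for a fast Gaussian variable that enters a slow equation quadratically [14]. The function $\ell$ increases in $q$ with slope at least $D/2$, and $\ell(0,s)=s-D/(2a)$. Let $q_*(s)$ be the largest admissible $q$ with $\ell\le0$. It is continuous, at most $1$, positive for $s<S^*$ and zero at $S^*$.

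We use the dispersion as a clock, setting $s(\tau)=S^*e^{-2\tau}$ for $\tau\ge0$ and $s=S^*$ for $\tau<0$. With $w=V^2$, put $g(w,\tau)=g_0(\sqrt w)+2rs(\tau)$. A *path* is a continuous function $w(\tau)\ge0$ made of finitely many $C^1$ pieces. Each piece either lies on the *axis* $w=0$ or is positive in its interior. Define

$$B_N=\inf\Big\{\int_{w=0}q_*(s)\,d\tau+\frac1{4rD}\int_{w>0}(rw'+g)_+^2\,d\tau\Big\}, \tag{11}$$

where the infimum is over paths that start at $w(0)=0$ and end at a point with $g<0$. Define also

$$B_r=\frac2D[E(V_+)-E(V_r)]=\frac r{3D}\Big(1-\frac2r\Big)^{3/2}, \tag{12}$$

and the neighbourhoods $A_N=\{|V|\le\delta\}$ and $A_r=\{|V-V_r|\le\delta,\ S\le\delta\}$. Our main result is the following.

*For every $r>2$, $D>0$ and small enough $\delta$, we have $\mu(A_N\cup A_r)\to1$ and*

$$\lim_{n\to\infty}\frac1n\ln\frac{\mu(A_N)}{\mu(A_r)}=B_N-B_r. \tag{13}$$

*Starting from $\mu$ conditioned on $A_N$, the probability of visiting $A_r$ within time $n^3$ is $e^{-nB_N+o(n)}$. For the reverse transition it is $e^{-nB_r+o(n)}$.*

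The proof bounds the transition probabilities from above, then from below, and finally balances the two.

The obstacle to an upper bound is the term $VT$ in (4). One player with $z_i$ of order one makes $T$ of order one, so $S$ obeys no closed equation when rare events matter. But the field $m$ preserves volume on the hyperplane $\sum z_i=0$, which suggests using an entropy instead.

Let $X$ be uniform on the points $\xi_1,\dots,\xi_n$, let $Z$ be an independent standard Gaussian, and let $f$ be the density of $Y=X+\epsilon Z$. Put

$$\varrho=f'/f,\qquad h=-\int f\ln f,\qquad I=\int f\varrho^2,\qquad \Sigma=\frac{e^{2h}}{2\pi e}.$$

These are smooth functions of the strategies. Gaussians maximize entropy at given variance, Stam's inequality [12] states that $\Sigma I\ge1$, and convolution decreases Fisher information. Thus

$$\Sigma\le S+\epsilon^2,\qquad 1/\Sigma\le I\le\epsilon^{-2}. \tag{14}$$

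Since $\partial h/\partial\xi_i=-\langle\varrho(\xi_i+\epsilon Z)\rangle/n$, moving the points with velocity $v(\xi)$ changes $h$ at the rate $-\langle v(X)\varrho(Y)\rangle$. This rate is $0$ for constant $v$, and $1-\epsilon^2I\in[0,1]$ for $v=\xi$. Call it $M$ for $v=\xi^2$. We have $X^2=Y^2-2\epsilon ZX-\epsilon^2Z^2$ and $\langle Y^2\varrho(Y)\rangle=-2\langle Y\rangle=0$. The Cauchy–Schwarz inequality therefore gives $|M|\le2\epsilon\sqrt{(S+\epsilon^2)I}$. From (3) and Jensen's inequality,

$$Lh=-\kappa(1-\epsilon^2I)+\frac{2rVM}{\sqrt n}+\frac D{2n}(I-R),\qquad |\nabla_xh|^2\le\frac I{n^2}. \tag{15}$$

Here $R=\epsilon^{-2}\langle Z^2f_\epsilon(\epsilon Z)/(nf(Y))\rangle$, where $f_\epsilon$ is the density of $\epsilon Z$. The ratio in $R$ is at most one, and it is $O(n^{-1/2})$ unless $f(Y)<n^{-1/2}$. If $h\le C$, the latter event has probability $O(1/\ln n)$, by Markov's inequality for $\ln[f_\epsilon(0)/f(Y)]\ge0$. So $R\to0$ uniformly on $\{h\le C\}$.

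Next we need a test function adapted to (11). For a function $\Psi(w,\tau)$ write

$$\gamma=2\partial_w\Psi,\qquad q=\partial_\tau\Psi,\qquad H=\tfrac D2\gamma^2-g\gamma+2r|q|.$$

For every small $\eta>0$ we shall construct a smooth $\Psi$, bounded below and independent of $\tau$ for $\tau\le-1$, a level $B'\ge B_N-O(\eta)$ and a constant $c>0$ with three properties.

(a) On $\{\Psi\le B'\}$, $w$ and the derivatives of $\Psi$ are bounded, $g>0$ and $H\le-c$.

(b) On the axis $q\ge0$. Moreover, at each point of the axis either $\Psi\le O(\eta)$, or $\tau>0$ and
$$\tfrac D2\gamma+q-\tfrac D{2s}\,q(1-q-c)\le-c .$$

(c) $\Psi\le B'-2\eta$ for $w\le\delta^2$, while $\Psi>B'$ if $w\ge1/4$ and $s\le2\delta$.

Let $J(w,\tau)$ be the infimum (11) for paths starting at $(w,\tau)$, and let $\bar J(w,\tau)=\sup_{\tau'\ge\max(\tau,0)}J(w,\tau')$. This is bounded, since a path can go to $w=1/4$ and wait there. It is nonincreasing in $\tau$, and also in $w$ because steep descents cost nothing. It vanishes where $g\le0$. It also vanishes for large $w$, from where a free descent stays above $1/4$ until $g(1/4,\tau)<0$. The inequality $(rw'+g)_+^2\ge4rg_0w'$, valid for $\sqrt w\le V_+$, gives

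$$\bar J(w,\tau)\ge\tfrac2D\,[E(V_+)-E(\sqrt w)]\quad\text{for }\sqrt w\le V_+. \tag{16}$$

The decrease of $\bar J$ along a piece of path is at most the cost of that piece. Off the axis this holds because postponing a piece lowers $g$, and hence its cost. On the axis it follows directly from the same property of $J$. Using horizontal and diagonal pieces, we see that $\bar J$ is Lipschitz. Now put $\Psi_0=\bar J(0,0)-\bar J$ and use pieces of slope $rw'=D\gamma-g$. We find that $\Psi_0$ has $\gamma,q\ge0$ and $H\le0$ almost everywhere, and $q\le q_*$ on the axis.

On $\{\bar J\ge\eta\}$ we have $g\ge g_1$ for some $g_1\in(0,1)$. Otherwise there would be a limit point $(w,s)$ with $g=0$. If $s>0$, this contradicts continuity. If $s=0$, an arbitrarily small change of $w$ makes $g$ negative, which contradicts the Lipschitz bound.

Mollify $\Psi_0$ over a width $\rho$ in $\tau$ and a one-sided width $\rho^2$ in $w$. By convexity of $H$, the result $\Psi_1$ has $H\le C\rho$ for bounded $w$. On the axis it has $q\le q_*+o(1)$, uniformly as $\rho\to0$. Let $\zeta(\tau)$ be smooth, nondecreasing and zero for $\tau\le-1$, with $\zeta'=e^{-2\tau}$ for $\tau\ge0$. Set

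$$\Psi_2=(1-\eta)\Psi_1+\frac{\eta g_1}{2D}\,w+\eta'\zeta .$$

For small $\rho$ and $\eta'$, convexity gives $H\le-\eta g_1^2/(4D)$ on $\{\bar J\ge\eta\}$, a set which contains the axis. On the axis $\Psi_2\le O(\eta)$ for $\tau\le\eta$, while for $\tau\ge\eta$

$$\eta's/S^*\le q\le q_*-c,\qquad\text{so that}\qquad \ell(q,s)\le-Dc/2. \tag{17}$$

Finally we adjust $\gamma$ near the axis. Let $\gamma_0(\tau)$ be a close smooth approximation to the smaller root of $H=-c_1$ at $w=0$, with $c_1>0$ tiny. Keep the values of $\Psi_2$ on the axis. In a thin layer $w\le\rho'$, replace its $\gamma$ by a smooth convex interpolation that equals $\gamma_0$ at $w=0$. Call the resulting function $\Psi$. The values of the function and of $q$ change by $O(\rho')$, so $H$ stays uniformly negative. On the axis,

$$\tfrac D2\gamma_0+q-\tfrac D{2s}q(1-q)=\frac qs\,\ell(q,s)+O(\sqrt{c_1}),$$

and (17) yields (b). For bounded $w$ we have $|\Psi-\Psi_0|=O(\eta)$. Choosing $B'=\bar J(0,0)-C\eta$ with $C$ large therefore puts $\{\Psi\le B'\}$ inside $\{\bar J\ge\eta\}$, which gives (a). Property (c) follows from (16) and from $g(1/4,\tau)<0$ for $s\le2\delta$.

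Now evaluate $\Psi$ at $w=V^2$ and $\tau=\frac12\ln(S^*/\Sigma)$, so that $s=\min(\Sigma,S^*)$. Put $F=e^{n\Psi}$. On $\{\Psi\le B'\}$, eqs. (2) and (15) and the bound on $M$ give

$$\begin{aligned}\frac{LF}F\le{}&nV^2\Big[\tfrac D2\gamma^2-(g_0(V)+2rS)\gamma+2r|q|+2r\epsilon|q|(S+\epsilon^2)\Big]\\&+\Big[\tfrac D2\gamma+|q|-\tfrac D2q(1-q)I+2r\epsilon|q|I\Big]+O(|V|)+o(1).\end{aligned} \tag{18}$$

The term $qR$ is included in $o(1)$, since $q\neq0$ implies $h\le C$.

By (a), $\gamma$ is bounded away from zero. Also $S+\epsilon^2\ge s$ and $g_0(V)\ge g_0(|V|)$. For small fixed $\epsilon$, the first bracket is therefore at most $-c/2$, however large $S$ is. The second bracket is bounded, so it matters only for $|V|\le n^{-1/4}$. There we may evaluate it on the axis, up to $o(1)$. By $I\ge1/\Sigma$ and (b), it is then at most $-c$ unless $\Psi\le O(\eta)$. On $\{\Psi\le B'\}$ we have obtained

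$$LF\le(C-cnV^2)F,\qquad LF\le e^{O(\eta)n}\mathbf 1_{A_N}. \tag{19}$$

Let $\chi(y)=1-(1-y)_+^3$, which is concave and $C^2$, and put $G_N=\chi(Fe^{-nB'})$. By (14) and (c), $G_N$ equals $1$ on $A_r$ and is exponentially small on $A_N$. By (19),

$$LG_N\le e^{-n[B_N-O(\eta)]}\mathbf 1_{A_N}. \tag{20}$$

The efficient equilibrium is simpler. For $V>V_+$ take

$$\Phi=\frac{2(1-\eta)}D[E(V)-E(V_r)]+\Lambda S .$$

Choose $\Lambda$ large, independently of $\eta$. On $\{\Phi\le(1-2\eta)B_r\}$ we then have $|T|\le VS/2$, and (2) and (4) give

$$Le^{n\Phi}\le\big[C-cn(E'(V)^2+S)\big]e^{n\Phi}\le C\mathbf 1_{A_r}.$$

Let $G_r=\chi(e^{n[\Phi-(1-2\eta)B_r]})$ on this set and $G_r=1$ elsewhere. It equals $1$ on $A_N$, is exponentially small on $A_r$ for small $\delta$, and satisfies (20) with $N$ replaced by $r$.

To turn these bounds into probabilities, suppose that $0\le G\le1$ and $LG\le\psi$, with $\psi\ge0$ bounded. Stationarity and Itô's formula, with localization, give $\mu(|LG|)\le2\mu(\psi)$. Applied to $G^2$, they give $D\mu(|\nabla G|^2)\le4\mu(\psi)$. The inequalities of Markov and Doob then yield

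$$\mathbb P_\mu\Big(\sup_{t\le n^3}|G(t)-G(0)|\ge\tfrac12\Big)\le Cn^3\mu(\psi). \tag{21}$$

Let $p_N$ be the stationary probability of starting in $A_N$ and visiting $A_r$ within time $n^3$, and let $p_r$ be that of the reverse event. Apply (21) to both $G_N$ and $G_r$, and let $\eta\to0$:

$$\max(p_N,p_r)\le e^{o(n)}\min\{\mu(A_N)e^{-nB_N},\ \mu(A_r)e^{-nB_r}\}. \tag{22}$$

We come to the lower bounds. While $V>0$, it lies below the solution of (2) with $S=0$. The Freidlin–Wentzell lower bound [2] for this one-dimensional diffusion applies whatever $S$ is. From $\delta\le V\le V_r+\delta$, the set $A_N$ is therefore reached within time $n$ with probability at least

$$\exp\Big\{-\frac{2n}D[E(V_+)-E(\hat V)]-o(n)\Big\}, \tag{23}$$

where $\hat V$ is the point of $[V_+,V_r]$ nearest to $V$. In particular $p_r\ge\mu(A_r)e^{-nB_r-o(n)}$.

For the opposite transition, start in $A_N$ with $S\le e^{n^{3/2}}$. By (6) and (7), with probability tending to one, the process reaches $|V|\le n^{-1/4}$, $S\le K$ within time $O(n^{5/2})$. From there we steer it. Suppose that added drifts $d_i$ make an event happen with probability tending to one, at a cost $(2D)^{-1}\int\sum d_i^2dt\le n\mathcal C$. By Girsanov's theorem, its original probability is then at least $e^{-n\mathcal C-o(n)}$. We use two kinds of stage.

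A *slow stage* starts from $V=o(1)$, lasts a time of order $n$, and has parameters $b>0$ and $k\ge0$. We add the drift $-kz/n$ to (3) and make $V$ obey

$$dV=-(bV+\theta/\sqrt n)\,dt+\sqrt{D/n}\,d\beta_0,\qquad\theta=\int_0^tV\,dt'.$$

This is an overdamped oscillator. Its solution is a stationary Gaussian process, with variances $O(1/n)$ for $V$ and $O(n^{-1/2})$ for $\theta$, plus a transient of size $o(1)$. So $V$ and $\theta$ tend to zero uniformly over the stage. Itô's formula for $V^2+\theta^2/\sqrt n$ gives $\int_0^{n\sigma}V^2dt\to D\sigma/(2b)$.

Compose $S$ and $Q$ with the flow of the field $m$, run for a time $-2r\theta$. This removes the term $2rVm$ from their Itô differentials exactly. On bounded sets it changes them, their gradients and their Hessians by $O(\theta)$, in Euclidean and operator norms, uniformly in $n$. Their martingale parts have variance $O(1/n)$ over the stage. Consequently $Q(n\sigma)\le e^{-4\sigma}Q(0)+o(1)$, and $S$ follows

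$$\frac{ds}{d\sigma}=D-2s\Big(1+k+\frac{rD}b\Big),\qquad \frac{d\mathcal C}{d\sigma}=\frac{(a-b)^2}{4b}+\frac{sk^2}{2D}. \tag{24}$$

For the cost we used that the drift added to $V$ is $(a-b+o(1))V-\theta/\sqrt n+O(1/n)$. An elementary maximization gives

$$\sup_{b,k}\Big\{q\Big(1+k+\frac{rD}b-\frac D{2s}\Big)-\frac{(a-b)^2}{4b}-\frac{sk^2}{2D}\Big\}=\frac qs\,\ell(q,s),$$

and the supremum is infinite for $q>a^2/(4rD)$. The factor multiplying $q$ is $d\tau/d\sigma$. Hence for every $q>q_*(s)$, some pair $(b,k)$ advances $\tau$ near $s$ at a price below $q$ per unit.

A *fast stage* lasts a bounded time. We impose $dV=\dot v(t)dt+\sqrt{D/n}\,d\beta_0$ for a prescribed $v\ge0$. By (3), $Q$ remains small if it starts small, and so does $T$. Up to errors that vanish with $Q(0)$ as $n\to\infty$, we have $d\tau=2rv^2dt$ and, with $w=v^2$,

$$\mathcal C=\frac1{2D}\int(\dot v+vg)^2dt=\frac1{4rD}\int(rw'+g)^2d\tau .$$

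Take now a nearly optimal path in (11), and raise it to a path $\tilde w$ as follows. On its positive pieces, take the maximal solution of $r\tilde w'+g(\tilde w,\tau)=(rw'+g(w,\tau))_+$. On its axis pieces, let $\tilde w$ descend along $r\tilde w'=-g$ until it meets the axis, and then stay there. The path $\tilde w$ lies above $w$, costs no more, and does not need the positive part in (11). Since $w$ ends where $g<0$, the free continuation of $\tilde w$ converges to $V_r^2$ while $s\to0$.

Realize the axis pieces of $\tilde w$ by finitely many slow stages. Lift the positive pieces by a small constant, join them to $V=0$ by small linear ramps, and realize them by fast stages. The change in cost is arbitrarily small. Before all this, run a long sequence of slow stages with $k=0$ and $b$ closely tracking $a$. At arbitrarily small cost these follow the equation in (8), bring $S$ close to $S^*$, and make $Q$ as small as the fast stages require. The steered process ends in $A_r$. Since $\mu(S)\le Cn$, we conclude that

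$$p_N\ge e^{-nB_N-o(n)}\big[\mu(A_N)-Cn\,e^{-n^{3/2}}\big]. \tag{25}$$

Together with (22), this gives $\mu(A_N)e^{-nB_N}\le e^{-nB_r+o(n)}$.

It remains to show that no other state carries weight. Fix $\delta'>0$. For $V<0$ and for $V>V_r$, both $-Vg_0$ and $-2rVS$ point inwards. Apply stationarity to a bounded function of $V$ that increases outwards with slope of order $|V|^{-3}$. This gives $\mu(V\notin[-\delta',V_r+\delta'])=O(1/n)$.

We split the strip $\delta'\le V\le V_r-\delta'$ into two parts. Since $nL\Psi\le LF/F$, stationarity applied to $-(B'-\Psi)_+^3$ and (19) show that the part with $\Psi\le B'-\eta$ has weight $O(1/n)$. From the other part, by (23), $A_N$ is reached with probability at least $e^{-n(B_r-c')}$, where $c'>0$ depends on $\delta'$ but not on $\eta$. Apply (21) to $G_N$ built with the level $B'-\eta$. The weight of this part is at most

$$e^{n(B_r-c')}\,\mu(A_N)\,e^{-n[B_N-O(\eta)]}\le e^{-n[c'-O(\eta)]},$$

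which vanishes for small $\eta$. Thus $V$ concentrates on $\{0,V_r\}$.

Finally, take a function of $V$ whose derivative is a bump of height one and width $\delta'$ at $V_r$. Stationarity shows that $S$ integrated against this bump is $O(\delta')+O(1/n)$. Letting $\delta'\to0$ proves that $\mu(A_N\cup A_r)\to1$. The lower bound on $p_r$ and (22) now give $\mu(A_N)\ge e^{-Cn}$, so the subtracted term in (25) is negligible. The four quantities in (22) therefore agree up to factors $e^{o(n)}$, and the main result is proved.

Let us now locate the boundary $B_N=B_r$. Fix $\lambda=rD$ and use the variables $rw$ and $rs$. Then $rS^*$ and $q_*$ do not depend on $r$, while

$$g=1+2rs-2\sqrt r\sqrt{rw}+2rw$$

decreases with $r$. So $B_N$ is nonincreasing in $r$, whereas $B_r$ increases strictly to infinity. Each hyperbola $rD=\lambda$ thus carries a single threshold $r_c$. The competitive equilibrium is globally stable below it and the efficient one above it.

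Two inequalities control (11) where $g\ge g_1>0$:

$$(rw'+g)_+^2\ge g_1^2+2rg_1w', \tag{26}$$

$$(rw'+g)_+^2\ge4rgw'+c\min\{|rw'-g|,\ |rw'-g|^2\}. \tag{27}$$

By (26), a positive stretch that starts on the axis costs at least $g_1^2/(4rD)$ per unit of $\tau$.

Let $\tau_1$ be the first time at which a path reaches $V=V_+/2$. If $\tau_1$ is large, so is the cost, by (26) and the positivity of $q_*$. Otherwise (27) adds to the bound (16) the amount $(2r/D)\int s\,dw\ge(2r/D)\,s(\tau_1)w(\tau_1)$. Hence $B_N\ge2E(V_+)/D+c$, locally uniformly in the parameters. Comparing with (12), we find that *$r_c>9/4$ for every $\lambda>0$.*

For $D\to0$, eqs. (9) and (10) give $S^*\sim D/2$ and $q_*\to1-e^{-2\tau}$. Let $w_0$ solve $rw_0'=g_0(\sqrt{w_0})$ with $w_0(0)=0$, and put $\Gamma=2r\int_0^\infty e^{-2\tau}dw_0$. Consider the path that stays on the axis until $\tau_0$ and then follows $w_0$ towards $V_+^2$, from where $\{g<0\}$ is entered at negligible cost. It costs

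$$\frac2DE(V_+)+\tau_0-\frac12+\frac{1+\Gamma}2e^{-2\tau_0}+o(1). \tag{28}$$

No path does better than the minimum of (28). To see this, fix $V_1<V_+$, and let $\tau_0$ be the last time on the axis before $V$ first reaches $V_1$. By (26) and $q_*\le1$, the part before $\tau_0$ costs at least $\int_0^{\tau_0}q_*d\tau$ when $D$ is small. By (27) and (16), the rest costs at least $2E(V_+)/D+(2r/D)\int s\,dw$, with the integral taken from $\tau_0$ up to the level $V_1$. For a nearly optimal path $\tau_0$ is thus bounded, and the last term of (27) has integral $O(D)$. So the path converges to $w_0(\tau-\tau_0)$ up to the level $V_1$. Letting $V_1\to V_+$ recovers (28). Its minimum gives, locally uniformly in $r$,

$$B_N=\frac2DE(V_+)+\frac12\ln(1+\Gamma)+o(1). \tag{29}$$

The second term resembles the nonequilibrium prefactor of [15]. Here it occurs once for each soft mode, and so it enters the exponent.

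At $r=9/4$ we have $V_+=1/3$, $V_r=2/3$ and $dE(V_r)/dr=-8/81$. Along $w_0$, with $y=3V$, one finds $e^{-2\tau}=(1-y)^2(1-y/2)^{-4}$. Therefore

$$\Gamma=\int_0^1\frac{y(1-y)^2}{(1-y/2)^4}\,dy=\frac{34}3-16\ln2 .$$

Comparing (29) with (12), *the weak noise end of the boundary is*

$$r_c=\frac94+\frac{81}{32}\ln\Big(\frac{37}3-16\ln2\Big)D+o(D)\approx\frac94+0.551\,D. \tag{30}$$

For the other end, let $r\to\infty$ and $D/r\to\infty$, so that $S^*\sim\frac12\sqrt{D/r}\to\infty$. The inequality $2/(1+\sqrt{1-4y})\ge1+y$, applied to (10), gives

$$q_*\le\frac{1/a-2s/D}{1+(a-1)rD/a^3}.$$

This is $O(s/D)$ for $s\ge1/r$. At fixed $x=s/S^*\in(0,1)$ we have $rDq_*/a^2\to0$, so the bound is asymptotically an equality:

$$q_*\sim\frac{x(1-x^2)}{\sqrt{rD}\,(1+x^2)} .$$

A path may stay on the axis until $s=1/r$, and then reach $V=2/r$, where $g<0$, with slope $rw'=1$. This last step costs only $O(r^{-2}D^{-1})$. Conversely, as long as $s\ge xS^*$ we have $g\ge rxS^*$. A path cannot end there, and by (26) leaving the axis costs at least $x^2/16-o(1)$ per unit of $\tau$, which exceeds $q_*$. Dominated convergence gives

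$$B_N\sim\frac1{2\sqrt{rD}}\int_0^1\frac{1-x^2}{1+x^2}\,dx=\frac{\pi-2}{4\sqrt{rD}}. \tag{31}$$

Since $B_r\sim r/(3D)$, *the strong noise end of the boundary is*

$$r_c\sim\Big[\frac{3(\pi-2)}4\Big]^{2/3}D^{1/3}\approx0.902\,D^{1/3}. \tag{32}$$

In particular $r_c\to\infty$ as $\lambda\to\infty$. At any fixed $r$, the competitive equilibrium is globally stable once the noise is strong enough.

In summary, we have obtained the exact transition exponents of a large game that has no potential and whose competitive equilibrium has diverging fluctuations. The inequality that noise creates among the players makes this equilibrium harder to leave, because the dispersion must be removed before the efficient state can be reached. The threshold $9/4$ survives only as the zero noise end of a phase boundary. We have not computed the subexponential prefactors, which decide the selection on the boundary itself, nor treated the constraint $x_i>0$.

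**References**

[1] D. Foster and H. P. Young, Theor. Popul. Biol. **38**, 219 (1990); M. Kandori, G. J. Mailath and R. Rob, Econometrica **61**, 29 (1993).

[2] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

[3] J. Miękisz, *Evolutionary game theory and population dynamics*, arXiv:q-bio/0703062.

[4] M. Marsili and Y.-C. Zhang, *Fluctuations around Nash equilibria in game theory*, arXiv:cond-mat/9704145.

[5] M. Marsili and Y.-C. Zhang, *Stochastic dynamics in game theory*, arXiv:cond-mat/9801309.

[6] D. A. Dawson and J. Gärtner, Stochastics **20**, 247 (1987).

[7] P. Monmarché, *Long-time propagation of chaos and exit times for metastable mean-field particle systems*, arXiv:2503.00157.

[8] S. Banerjee, *Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle*, arXiv:2610.08755.

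[9] S. Chan-Ashing and Q. Cormier, *Metastable confinement of particle systems near linearly stable McKean–Vlasov equilibria*, arXiv:2610.13655.

[10] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Turbulence Conference (1977); J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes* (AMS, 2006).

[11] P. Dupuis and H. Wang, Math. Oper. Res. **32**, 723 (2007).

[12] A. J. Stam, Inform. Control **2**, 101 (1959).

[13] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[14] F. Bouchet, T. Grafke, T. Tangarife and E. Vanden-Eijnden, J. Stat. Phys. **162**, 793 (2016).

[15] F. Bouchet and J. Reygner, *Generalisation of the Eyring–Kramers transition rate formula to irreversible diffusion processes*, arXiv:1507.02104.
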